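\documentclass[a4paper, DIV=13, abstracton]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\gH}{\operatorname{H}}
\newcommand{\tH}{\widetilde{\operatorname{H}}}
\DeclareMathOperator{\conv}{conv}

\title{Toric cohomology via two straight-line homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Altmann, Buczy\'nski, Kastner and Winz showed that the cohomology of a difference of two nef divisors on a semiprojective toric variety can be read off from set-theoretic differences of the associated polyhedra.

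We give a short proof of their theorem in its full generality. Two explicit weighted averages map the difference of the polyhedra to the classical region in the support of the fan, and back. Both composites are joined to the identity by straight line segments.
\end{abstract}

{\footnotesize
\noindent\textbf{Keywords:} toric variety, sheaf cohomology, nef divisor, difference of polyhedra.

\noindent\textbf{AMS Mathematical Subject Classification:} Primary: 14M25; Secondary: 52B20, 55P10.}

\section{Introduction}

Throughout, $\kk$ is an algebraically closed ground field. Its characteristic plays no role.

\subsection{Reading cohomology off two polyhedra}

Let $X$ be a toric variety with character lattice $M$. The cohomology of a torus invariant divisor on $X$ is graded by $M$. Classically, each graded piece is described by a subset of the support of the fan, hence in the space dual to $M_\R$. The following result of Altmann, Buczy\'nski, Kastner and Winz \cite[Theorems~1.1 and~3.6]{ABKW} describes it inside $M_\R$ itself.

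\begin{theorem}\label{thm_main}
Let $X$ be a toric variety whose fan has convex support, for instance a semiprojective one. Let $D^+$ and $D^-$ be nef, torus invariant, $\Q$-Cartier Weil divisors on $X$ with polyhedra of sections $\Delta^+$ and $\Delta^-$, and put $D=D^+-D^-$. Then, for all $i\ge0$ and $m\in M$,
\[
\gH^i\big(X,\cO_X(D)\big)_m\;\cong\;\tH^{i-1}\big(\Delta^-\setminus(\Delta^+-m),\,\kk\big).
\]
\end{theorem}

On the right stands reduced singular cohomology. In degree $-1$ it equals $\kk$ for the empty space and vanishes for every other space.

\subsection{The known proofs}

The original proof starts from the classical description and links the two sets by an incidence variety with convex fibres \cite[Lemma~3.5]{ABKW}. It then applies Smale's version of the Vietoris mapping theorem \cite{Sma}, which requires proper maps. All three spaces therefore have to be replaced by compact ones. This is done by truncations, $\epsilon$-widenings and a Whitney stratification argument, prepared in \cite[Section~2]{ABKW}.

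Altmann and Ploog \cite{AP} gave a much shorter argument for Cartier divisors. They cover $\Delta^-\setminus\Delta^+$ by star-shaped sets $S(\sigma)$, one for each cone of the fan, and compare two \v{C}ech complexes. In the arXiv version of their paper, the comparison uses the identity $S(\sigma)\cap S(\sigma')=S(\sigma\cap\sigma')$. This identity can fail, and replacing it takes a further acyclicity and descent argument; see Remark~\ref{rem_AP}. For smooth projective varieties in characteristic zero, Altmann, Hochenegger and Witt \cite{AHW} extend the formula to toric sheaves of any rank by means of constructible sheaves.

\subsection{Two averages suffice}

We keep the incidence relation of \cite{ABKW}: a linear form is related to a point of $\Delta^-$ if it separates that point from $\Delta^+$. To a point we assign an average of the facet normals of $\Delta^+$ that separate it. To a linear form we assign an average of the vertices of $\Delta^-$ that it separates. Proposition~\ref{prop_averages} shows, using only convexity, that these two maps are homotopy inverse to each other. No compactness is needed, so unbounded polyhedra require no extra work.

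Given the classical description, that proposition is the whole proof. For completeness we also include the usual short derivation of the classical description from the nerve theorem (Lemma~\ref{lem_classical}). The argument uses no mapping theorem, no spectral sequence and no vanishing theorem for nef divisors.

The principle that the two sides of a relation have the same topology goes back to Dowker \cite{Dow}. Averaging with a partition of unity is the standard way to construct continuous selections, as in \cite{Mic}. Our contribution is the observation that here one has such selections in both directions, and that this already proves the theorem.

\section{Differences of polyhedra}

This section involves neither lattices nor fans. Let $M_\R$ and $N_\R$ be mutually dual real vector spaces of finite dimension.

\subsection{Polyhedra with the same tail cone}

Fix a convex polyhedral cone $C\subseteq N_\R$. Let $\Delta^+,\Delta^-\subseteq M_\R$ be non-empty polyhedra whose tail (or recession) cone is the dual cone $C^\vee$. Their support functions are
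\[
u^\pm\colon C\to\R,\qquad u^\pm(a):=\min\langle a,\Delta^\pm\rangle .
\]
Each polyhedron is the sum of a polytope and $C^\vee$. So $u^\pm$ is a minimum of finitely many linear functions; in particular, it is continuous and concave.

We describe $\Delta^+$ by inequalities and $\Delta^-$ by generators. That is, we choose finite sets $R\subseteq C$ and $E\subseteq\Delta^-$ with
\begin{align}
\Delta^+&=\{r\in M_\R\mid \langle\rho,r\rangle\ge u^+(\rho)\text{ for all }\rho\in R\},\label{eq_R}\\
u^-(a)&=\min\langle a,E\rangle\quad\text{for all }a\in C.\label{eq_E}
\end{align}
For $R$, take the linear parts of any finite system of inequalities defining $\Delta^+$. They are bounded below on $\Delta^+$, hence lie in $C$. For $E$, take any finite set with $\Delta^-=\conv(E)+C^\vee$.

\subsection{Averaging in both directions}

\begin{proposition}\label{prop_averages}
The sets
\[
Z:=\Delta^-\setminus\Delta^+\qquad\text{and}\qquad V:=\{a\in C\mid u^-(a)<u^+(a)\}
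\]
are homotopy equivalent.
\end{proposition}

\begin{proof}
For $a\in C$ and $r\in\Delta^-$ put $w(a,r):=\max\{u^+(a)-\langle a,r\rangle,\,0\}$, and consider the slices
\[
Z_a:=\{r\in\Delta^-\mid w(a,r)>0\},\qquad V_r:=\{a\in C\mid w(a,r)>0\}.
\]
They are convex, because $u^+(a)-\langle a,r\rangle$ is affine in $r$ and concave in $a$. If $w(a,r)>0$, then $u^-(a)\le\langle a,r\rangle<u^+(a)$. Hence $Z_a\subseteq Z$ and $V_r\subseteq V$.

For $r\in Z$ and $a\in V$ define
\[
f(r):=\frac{\sum_{\rho\in R}w(\rho,r)\,\rho}{\sum_{\rho\in R}w(\rho,r)},
\qquad
g(a):=\frac{\sum_{v\in E}w(a,v)\,v}{\sum_{v\in E}w(a,v)}.
\]
The denominators are positive by \eqref{eq_R} and \eqref{eq_E}, so $f$ and $g$ are continuous. Only the $\rho\in V_r$ and the $v\in Z_a$ have non-zero weight. By convexity,
\[
f(r)\in V_r\qquad\text{and}\qquad g(a)\in Z_a .
\]
In particular, we have maps $f\colon Z\to V$ and $g\colon V\to Z$.

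Now $f(r)\in V_r$ means the same as $r\in Z_{f(r)}$. Thus $r$ and $g(f(r))$ both lie in the convex set $Z_{f(r)}\subseteq Z$. Likewise, $a$ and $f(g(a))$ both lie in the convex set $V_{g(a)}\subseteq V$. Therefore
\[
(r,t)\mapsto(1-t)\,r+t\,g(f(r))\qquad\text{and}\qquad(a,t)\mapsto(1-t)\,a+t\,f(g(a))
\]
are homotopies from $\mathrm{id}_Z$ to $g\circ f$ and from $\mathrm{id}_V$ to $f\circ g$.
\end{proof}

\begin{remark}
The set $V$ depends only on $u^+-u^-$. So the homotopy type of $\Delta^-\setminus\Delta^+$ is unchanged when the same polyhedron with tail cone $C^\vee$ is added to both $\Delta^+$ and $\Delta^-$. For rational polyhedra this is \cite[Remark~3.7]{ABKW}.
\end{remark}

\section{Toric geometry}

It remains to recognise $V$ as the set that computes toric cohomology. Subsections~\ref{sect_notation} and~\ref{sect_fan} contain only classical material.

\subsection{Divisors and their polyhedra}\label{sect_notation}

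Let $M$ and $N$ be dual lattices, and let $X$ be the toric variety of a fan $\Sigma$ in $N_\R$. We write $|\Sigma|$ for the support of the fan and $U_\sigma$ for the affine chart of a cone $\sigma\in\Sigma$. Rays $\rho\in\Sigma(1)$ are identified with their primitive generators.

Let $D=\sum_\rho\lambda_\rho D_\rho$ be a torus invariant $\Q$-Cartier Weil divisor. Its support function $u\colon|\Sigma|\to\R$ is linear on each cone and satisfies $u(\rho)=-\lambda_\rho$. The sections of $\cO_X(D)$ over a chart are
\begin{equation}\label{eq_sections}
\Gamma\big(U_\sigma,\cO_X(D)\big)=\bigoplus_{m}\kk\cdot x^m,
\end{equation}
where $m$ runs over the elements of $M$ with $\langle\rho,m\rangle\ge u(\rho)$ for all rays $\rho$ of $\sigma$. The polyhedron of sections is
\[
\Delta=\{r\in M_\R\mid\langle\rho,r\rangle\ge u(\rho)\text{ for all }\rho\in\Sigma(1)\}.
\]

If $|\Sigma|$ is convex and $D$ is nef, then $\Delta$ is non-empty with tail cone $|\Sigma|^\vee$, and
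\begin{equation}\label{eq_nef}
u(a)=\min\langle a,\Delta\rangle\quad\text{for all }a\in|\Sigma|.
\end{equation}
This is the standard description of nef toric divisors \cite[Theorems~6.1.7 and~6.3.12]{CLS}, applied to a Cartier multiple of $D$. It is stated there for full-dimensional support. The general case follows by splitting off the torus factor of $X$, that is, by passing to $M_\R/|\Sigma|^\perp$.

\subsection{Cohomology from the fan}\label{sect_fan}

We use the nerve theorem of Leray and Borsuk in the following form; see \cite[Section~3]{BKRR} for an elementary proof.

\begin{quote}
\emph{Let $F_1,\dots,F_n$ be closed convex subsets of $\R^d$. Their nerve is the simplicial complex whose simplices are the non-empty $J\subseteq\{1,\dots,n\}$ with $\bigcap_{j\in J}F_j\ne\emptyset$. It is homotopy equivalent to $F_1\cup\dots\cup F_n$.}
\end{quote}

The next formula goes back to Demazure \cite{Dem}; see also \cite[Theorem~9.1.3]{CLS}. The usual proof works over any field, and we recall it.

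\begin{lemma}\label{lem_classical}
Let $D$ be a torus invariant $\Q$-Cartier Weil divisor with support function $u$. For $m\in M$ put $V_{D,m}:=\{a\in|\Sigma|\mid\langle a,m\rangle<u(a)\}$. Then, for all $i\ge0$,
\[
\gH^i\big(X,\cO_X(D)\big)_m\cong\tH^{i-1}(V_{D,m},\kk).
\]
\end{lemma}

\begin{proof}
Let $\sigma_1,\dots,\sigma_n$ be the maximal cones and let $h(a):=u(a)-\langle a,m\rangle$. Since $h$ is linear on each cone, the sets $F_j:=\{a\in\sigma_j\mid h(a)=1\}$ are closed and convex. The map $a\mapsto(a/h(a),\,h(a))$ identifies $V_{D,m}$ with $\big(\bigcup_jF_j\big)\times\R_{>0}$. So $V_{D,m}$ is homotopy equivalent to the nerve $K$ of the $F_j$.

For non-empty $J\subseteq\{1,\dots,n\}$, the charts $U_{\sigma_j}$ with $j\in J$ intersect in the chart of the cone $\sigma_J:=\bigcap_{j\in J}\sigma_j$. By \eqref{eq_sections}, the monomial $x^m$ is a section over this chart if and only if $h\le0$ on $\sigma_J$, that is, if and only if $J\notin K$. Hence the degree $m$ part of the alternating \v{C}ech complex of the affine cover $\{U_{\sigma_j}\}$ is the simplicial cochain complex of the pair $(T,K)$, where $T$ is the full simplex on $\{1,\dots,n\}$. The \v{C}ech complex computes sheaf cohomology \cite[Theorem~III.4.5]{Har}, and $T$ is contractible. Thus
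\[
\gH^i\big(X,\cO_X(D)\big)_m\cong\gH^i(T,K;\kk)\cong\tH^{i-1}(K,\kk).\qedhere
\]
\end{proof}

\subsection{Cohomology from the polyhedra}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Put $C:=|\Sigma|$. By \eqref{eq_nef}, the polyhedra $\Delta^\pm$ have tail cone $C^\vee$, and $D^\pm$ has support function $u^\pm=\min\langle\,\cdot\,,\Delta^\pm\rangle$. The support function of $D$ is $u^+-u^-$, so
\[
V_{D,m}=\big\{a\in C\;\big|\;\min\langle a,\Delta^-\rangle<\min\langle a,\Delta^+-m\rangle\big\}.
\]
By Proposition~\ref{prop_averages}, applied to $\Delta^+-m$ and $\Delta^-$, this set is homotopy equivalent to $\Delta^-\setminus(\Delta^+-m)$. Lemma~\ref{lem_classical} now gives the claim.
\end{proof}

\begin{remark}
The proof never uses that $D^+$ and $D^-$ have integral coefficients. It applies unchanged to nef $\Q$-Cartier $\Q$-divisors whose difference is a Weil divisor.
\end{remark}

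\begin{remark}\label{rem_AP}
We explain why the cover from \cite{AP} does not give a shortcut. It consists of the sets $S(\sigma)=\Delta^-\setminus(\Delta^++\sigma^\vee)=\bigcup_{a\in\sigma}Z_a$. On $\PP^1\times\PP^1$, take $\Delta^+=\{0\}$ and $\Delta^-=\{(-1,-1)\}$. Let $\sigma$ be spanned by $(1,0)$ and $(0,-1)$, and let $\sigma'=-\sigma$. Then
\[
S(\sigma)=S(\sigma')=\Delta^-,\qquad\text{but}\qquad S(\sigma\cap\sigma')=\emptyset .
\]
So the complex built from the sets $S(\sigma_J)$ is in general not the \v{C}ech complex of the cover. To show that it still has the right cohomology, one needs that for each $r\in\Delta^-\setminus\Delta^+$ the $J$ with $r\in S(\sigma_J)$ form an acyclic complex. This is true, as they form the nerve of the cover of the convex set $V_r$ by the cones. One then has to pass from these pointwise statements to a global one. Proposition~\ref{prop_averages} needs neither the cover nor that passage.
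\end{remark}

\begin{example}
We follow the two maps through the hexagon example \cite[Examples~3.2 and~3.12]{ABKW}. The fan is complete, with rays
\[
R=\{(1,0),\,(0,1),\,(-1,1),\,(-1,0),\,(0,-1),\,(1,-1)\}.
\]
The polygon $\Delta^-$ has the vertex set $E=\{(0,0),(0,4),(1,5),(5,5)\}$, and $\Delta^+=[0,1]^2$. For $m=(0,-1)$, the shifted square $\Delta^+-m=[0,1]\times[1,2]$ cuts $\Delta^-$ into a lower piece containing $(0,0)$ and an upper piece containing $(5,5)$.

On the six rays, the function $h$ takes the values $0,1,0,4,3,2$. So $V_{D,m}$ is the plane with the closed rays through $(1,0)$ and $(-1,1)$ removed, and it consists of two open sectors. One finds $f(0,0)=(0,1)$, which lies in the convex sector, and $f(5,5)=-\frac17(4,3)$, which lies in the other one. The map $g$ sends these two points to $(0,0)$ and $\frac1{18}(67,89)$, back into the lower and the upper piece. Either side shows that $\gH^1(X,\cO_X(D))_m\cong\kk$.
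\end{example}

\end{document}
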